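\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Sol}{\mathcal{S}}

\title[Multiple scattering parabolic solutions]{Multiple scattering parabolic solutions for the spatial $N$-centre problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study zero-energy scattering for the equation
$$
\ddot x=-\sum_{j=1}^N\frac{m_j(x-c_j)}{|x-c_j|^{\alpha+2}},\qquad x\in\R^3\setminus\{c_1,\dots,c_N\},
$$
with $N\ge2$, $m_j>0$ and $\alpha\in[1,2)$. Boscaggin, Dambrosio and Terracini found one collision-free trajectory joining any two different asymptotic directions. We prove that for $\alpha=1$ there are infinitely many, and that the same holds for equal directions outside a set of dimension at most one. For $\alpha>1$ and arbitrary directions, equal or not, we find at least $\lceil 2/(2-\alpha)\rceil-1\ge 2$ trajectories. The proofs use an exact reduction to a fixed-endpoints problem, Morse theory, and the action of time reversal on homology.
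\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The $N$-centre problem describes a particle attracted by $N$ fixed masses. We consider it in three dimensions, with an attraction potential homogeneous of degree $-\alpha$:
\begin{equation}\label{main}
\ddot x=\nabla V(x),\qquad V(x)=\sum_{j=1}^N\frac{m_j}{\alpha|x-c_j|^\alpha},\qquad x\in\R^3\setminus\Sigma.
\end{equation}
Here $\Sigma=\{c_1,\dots,c_N\}$ consists of $N\ge2$ distinct points, $m_j>0$, and $\alpha\in[1,2)$. The Newtonian case is $\alpha=1$. A solution is \emph{parabolic} if its energy $\frac12|\dot x|^2-V(x)$ is zero.

For $\xi^\pm\in\Sp^2$, let $\Sol(\xi^-,\xi^+)$ be the set of parabolic solutions $x:\R\to\R^3\setminus\Sigma$, taken up to time translation, such that
$$
\lim_{t\to\pm\infty}|x(t)|=\infty,\qquad \lim_{t\to\pm\infty}\frac{x(t)}{|x(t)|}=\xi^\pm.
$$
These solutions have no collisions by definition. With $m=\sum_j m_j$, they all satisfy
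\begin{equation}\label{rate}
|x(t)|\sim\Big(\sqrt{\tfrac{m}{2\alpha}}\,(2+\alpha)\,|t|\Big)^{\frac{2}{2+\alpha}},\qquad t\to\pm\infty.
\end{equation}
Boscaggin, Dambrosio and Terracini \cite[Theorem 1.1]{BDT} proved that $\Sol(\xi^-,\xi^+)$ is not empty if $\xi^+\ne\xi^-$. For $\xi^+=\xi^-$ they obtained a generalized solution, which may collide with the centres. We improve their theorem for every $\alpha\in[1,2)$.

\begin{theorem}\label{thA}
Let $\alpha=1$.
\begin{itemize}
\item[(i)] If $\xi^+\neq\xi^-$, then $\Sol(\xi^-,\xi^+)$ is infinite.
\item[(ii)] There is a set $\Theta\subset\Sp^2$ of Hausdorff dimension at most one such that $\Sol(\xi,\xi)$ is infinite for every $\xi\notin\Theta$.
\item[(iii)] For every $\xi^-$ and almost every $\xi^+$ there is $C>0$ such that, for all large $n$, at least $N(N-1)^{n-1}$ elements of $\Sol(\xi^-,\xi^+)$ meet the ball $\bar B_K\supset\Sigma$ of Subsection \ref{pot} and stay in it for a time at most $Cn$.
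\end{itemize}
\end{theorem}

\begin{theorem}\label{thB}
Let $\alpha\in(1,2)$, and let $k\ge2$ be the largest integer strictly smaller than $2/(2-\alpha)$. For all $\xi^\pm\in\Sp^2$, equal or not, $\Sol(\xi^-,\xi^+)$ has at least $k$ elements. For every $\xi^-$ and almost every $\xi^+$ it has at least $N^2+\dots+N^k-k$ elements.
\end{theorem}

Nothing is assumed about the masses or the positions of the centres. The natural complete statement would be that $\Sol(\xi^-,\xi^+)$ is always infinite, and we fall short of it in two respects. We do not know whether $\Theta$ can be taken empty, and for $\alpha>1$ our lower bound is finite, although it diverges as $\alpha\to2$.

In the plane, scattering solutions can be told apart by their homotopy classes and found by minimization \cite{KK,BDP}; see also \cite{BK}. This is not available in space, because $\R^3\setminus\Sigma$ is simply connected. Knauf \cite{Kn} described spatial Newtonian scattering by symbolic dynamics, for large energies and non-collinear centres. At an arbitrary positive energy, Boscaggin, Bottois and Dambrosio \cite{BBD} found one solution for $\xi^+\ne\pm\xi^-$. For the related restricted $(N+1)$-body problem with a reflection symmetry, Chen and Yu \cite{CY} recently obtained $N-1$ symmetric bi-parabolic solutions, each of which may have a collision.

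The work closest to our proof of Theorem \ref{thA} is that of Bolotin and Negrini \cite{BN}. They made the Kustaanheimo--Stiefel regularization global and used loop space homology to prove positivity of the entropy. We use their regularization together with Serre's argument \cite{Se} for infinitely many geodesics between two points. To prescribe directions at infinity, we change the potential far from the centres so that the parabolic rays of direction $\xi^\pm$ are focused exactly at a finite point. Equal directions require a further idea, since a solution may then hit a centre and retrace its path. We show that, in each even degree, time reversal acts on the local homology of such solutions with a fixed sign, whereas the path space carries a class with the opposite sign.

Theorem \ref{thB} rests on Tanaka's observation \cite{Ta}, also used in \cite{BDT}, that a close approach to a centre forces the Morse index to be at least $k$. We sharpen it, using cycles of Bott--Samelson type \cite{BS2}, by identifying the only homology classes that such an approach can create in degree $k$.

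The paper is arranged as follows. Section \ref{far} studies parabolic solutions near infinity, and Section \ref{focus} contains the focusing argument. The resulting fixed-endpoints problem is treated in Section \ref{newton} for $\alpha=1$ and in Section \ref{strong} for $\alpha>1$. Section \ref{proofs} completes the proofs. The Appendix contains a lemma on radial potentials.

\subsection{Notation}
We write $B_r(x)$ for open balls and $B_r=B_r(0)$. Homology has rational coefficients. For a positive potential $U$, the \emph{$U$-solutions} are the zero-energy solutions of $\ddot x=\nabla U(x)$. Up to parametrization they are the geodesics of the Jacobi metric $g_U=2U|dx|^2$, and their length is $\int 2U\,dt$.

\subsection{Estimates on the potential}\label{pot}
We place the origin so that $\sum_j m_jc_j=0$, and we set
$$
\kappa=1-\frac\alpha2,\qquad V_\infty(x)=\frac{m}{\alpha|x|^\alpha}.
$$
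For large $r$ and $s\in\Sp^2$ we then have
\begin{equation}\label{expansion}
V(rs)=r^{-\alpha}\Big(\frac m\alpha+r^{-2}\Phi(1/r,s)\Big),
\end{equation}
with $\Phi$ real analytic near $\{0\}\times\Sp^2$. Call a smooth positive function $U$ on $\R^3\setminus\Sigma$ \emph{admissible} if
\begin{equation}\label{adm}
|D^l(U-V_\infty)(x)|\le C_*|x|^{-\alpha-2-l}\qquad\text{for }|x|\ge K,\quad l=0,1,2.
\end{equation}
We fix $C_*$ and $K>1+\max_j|c_j|$ so that $V$ satisfies \eqref{adm} with $C_*/2$ in place of $C_*$. Enlarging $K$, we may assume that every admissible $U$ satisfies
\begin{equation}\label{virial}
\tfrac12V_\infty\le U\le 2V_\infty,\qquad 2U+x\cdot\nabla U\ge\kappa V_\infty\qquad\text{for }|x|\ge K.
\end{equation}

\subsection{Tools from Morse theory}
In a complete Riemannian manifold, let $\Pa$ be the manifold of $H^1$ paths on $[-1,1]$ from a point to a compact submanifold. Let $\E(\gamma)=\frac12\int|\dot\gamma|^2$ and $\Pa^e=\{\E\le e\}$. The critical points of $\E$ are the geodesics that reach the submanifold orthogonally. We write $C_*(\gamma)$ for the critical groups of an isolated one. We use the following standard facts.

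\begin{itemize}
\item[(M1)] The functional $\E$ satisfies the Palais--Smale condition \cite{Gr}. Each set $\{\E<e\}$ deformation retracts onto a finite-dimensional manifold of broken geodesics, on which the sublevels below $e$ are compact. The retraction is smooth and does not increase $\E$, and the critical points and their critical groups are unchanged; see \cite[\S16]{Mi}. In particular regular values are dense, and for a regular value $e$ we have $H_n(\Pa^e)=0$ for all large $n$.
\item[(M2)] Let $a<b$ be regular values. If the critical points between them are finite in number and lie on one level, then the inclusions induce $H_*(\Pa^b,\Pa^a)\cong\bigoplus C_*(\gamma)$. If there are no critical points above $a$, then $H_*(\Pa,\Pa^a)=0$. See \cite[Chapter I]{Ch}.
\item[(M3)] Near an isolated critical point $\gamma$, in suitable coordinates, $\E$ is a nondegenerate quadratic form plus a function $\varphi$ on the kernel of the Hessian. The coordinates can be chosen equivariant under an involution that preserves $\E$ and fixes $\gamma$. If $\gamma$ has index $\mu$ and nullity $\nu$, then $C_*(\gamma)$ is concentrated in degree $\mu$ when $\varphi$ has a local minimum, in degree $\mu+\nu$ when it has a local maximum, and strictly between these degrees otherwise. See \cite{GM} and \cite[Chapter 8]{MW}. Thus $C_*(\gamma)$ is concentrated in one degree if $\nu\le2$.
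\item[(M4)] The homology of the based loop space of a wedge of $l$ two-spheres, with the concatenation product, is the free associative algebra on $l$ generators of degree one, one for each sphere \cite{BS1}.
\end{itemize}

\section{Parabolic solutions far from the centres}\label{far}

Along a solution we write $x=rs$ with $r=|x|$, and we set $I=r^2/2$ and $A=x\wedge\dot x$. We begin with a uniform version of the Lagrange--Jacobi estimates of \cite[Section 2]{BDT}.

\begin{lemma}\label{LJ}
Let $U$ be admissible and let $x$ be a $U$-solution. Then $\ddot I>0$ wherever $r\ge K$. If $r(t_0)=r_0\ge K$ and $\dot r(t_0)\ge0$, then $\dot r>0$ for all $t>t_0$, $r\to\infty$, and
\begin{equation}\label{Abound}
|A(t)-A(t_0)|\le Cr_0^{-\alpha-\kappa}\qquad\text{for }t\ge t_0.
\end{equation}
The arc between the radii $r_0$ and $R$ has length at most $CR^\kappa$. The constant $C$ does not depend on $U$ or $x$.
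\end{lemma}

\begin{proof}
By \eqref{virial}, $\ddot I=2U+x\cdot\nabla U\ge\kappa V_\infty$. Hence $\dot I$ is positive and increasing for $t>t_0$. Multiplying by $2\dot I$ and integrating gives
$$
r^2\dot r^2\ge\frac m\alpha\big(r^{2\kappa}-r_0^{2\kappa}\big),\qquad\text{so}\qquad dt\le \frac{Cr\,dr}{\sqrt{r^{2\kappa}-r_0^{2\kappa}}}.
$$
It remains to integrate the bounds $|\dot A|\le C_*r^{-\alpha-2}$ and $2U\le 4V_\infty$.
\end{proof}

In particular, for $\rho\ge K$, the times that a $U$-solution spends in $\bar B_\rho$ form an interval. Also, the initial data of the $V$-solutions that escape to infinity in forward time form an open subset of the five-dimensional zero-energy level. For such data and large $R$, let $\Psi_R\in\Sp^2$ be the value of $s$ when the solution leaves $B_R$.

\begin{lemma}\label{Psi}
As $R\to\infty$, the submersions $\Psi_R$ converge in $C^1_{\rm loc}$ to a smooth submersion $\Psi$, which is real analytic if $\alpha=1$. Every escaping $V$-solution satisfies \eqref{rate} as $t\to+\infty$.
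\end{lemma}

\begin{proof}
In the spirit of McGehee \cite{Mc}, take $z=r^{-\kappa}$ as the independent variable on the outgoing arc. By \eqref{expansion} and the energy relation, $\dot r=r^{-\alpha/2}D$, where
$$
D=\Big(\frac{2m}\alpha+2z^{2/\kappa}\Phi(z^{1/\kappa},s)-z^2|A|^2\Big)^{1/2}.
$$
Thus $\dot z=-\kappa r^{-2}D$. Since $\dot s=r^{-2}A\wedge s$ and $\dot A=x\wedge\nabla V$, we obtain
\begin{equation}\label{zsys}
\frac{ds}{dz}=-\frac{A\wedge s}{\kappa D},\qquad
\frac{dA}{dz}=-\frac{z^{\alpha/\kappa}\,s\wedge\nabla_s\Phi(z^{1/\kappa},s)}{\kappa D}
\end{equation}
on the manifold $\{|s|=1,\ s\cdot A=0\}$. By \eqref{Abound}, $A$ is bounded, locally uniformly in the initial data. For bounded $A$ and small $z$, the right-hand side of \eqref{zsys} and all its derivatives in $(s,A)$ are continuous up to $z=0$. If $\alpha=1$, then $1/\kappa=2$ and it is analytic across $z=0$.

Now $\Psi_R$ is the composition of three maps: the hitting map of a fixed transversal $\{z=z_0\}$, the evolution of \eqref{zsys} from $z_0$ to $R^{-\kappa}$, and the projection $(s,A)\mapsto s$. Replacing $R^{-\kappa}$ by $0$ defines $\Psi$ and proves its properties. Finally $r^{\alpha/2}\dot r=D\to\sqrt{2m/\alpha}$, which integrates to \eqref{rate}.
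\end{proof}

Let $\mathcal W^+(\xi)=\Psi^{-1}(\xi)$, and let $\mathcal W^-(\xi)$ be its image under reversal of the velocity. The elements of $\Sol(\xi^-,\xi^+)$ are the orbits in $\mathcal W^-(\xi^-)\cap\mathcal W^+(\xi^+)$. We call one \emph{nondegenerate} if this intersection is transversal along it, within the energy level. Sard's theorem, applied to the restriction of $\Psi$ to $\mathcal W^-(\xi^-)$, gives the following.

\begin{corollary}\label{sard}
For every $\xi^-$ and almost every $\xi^+$, all elements of $\Sol(\xi^-,\xi^+)$ are nondegenerate.
\end{corollary}

\section{The focusing argument}\label{focus}

In \cite{BDT}, entire solutions are limits of arcs from $R\xi^-$ to $R\xi^+$ as $R\to\infty$. Different arcs may have the same limit, which is an obstacle to counting. The next result lets us work with a single value of $R$.

\begin{proposition}\label{lens}
Let $\xi^\pm\in\Sp^2$ and $\rho\ge K$. For every large $R$ there is an admissible potential $V_R$, equal to $V$ near $\bar B_\rho$, with the following property. Let $\xi\in\{\xi^-,\xi^+\}$, and let $(x,v)$ be a zero-energy datum with $|x|=\rho$ and $x\cdot v\ge0$. Then the forward $V_R$-solution with this datum passes through $R\xi$ if and only if $\Psi(x,v)=\xi$.
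\end{proposition}

\begin{proof}
By Lemma \ref{LJ} there is $a>0$ such that $|A|\le a$ along the forward solution of any such datum, for any admissible potential.

\smallbreak\noindent\underline{Step 1:} two families of rays.
Fix $\xi$. Let $s(z;\zeta,b)$ be the first component of the solution of \eqref{zsys} that equals $(\xi,b)$ at $z=\zeta$, where $b\perp\xi$ and $|b|\le5a$. It is defined for $z,\zeta\in[0,z_0]$ if $z_0<\rho^{-\kappa}$ is small. As $z\to0$,
$$
\frac{s(z;0,b)-\xi}{z}\longrightarrow-\frac{b\wedge\xi}{\kappa\sqrt{2m/\alpha}}
$$
in $C^1$ with respect to $b$. After decreasing $z_0$, the map $b\mapsto s(z;0,b)$ is therefore an embedding, with image as close to $\xi$ as we wish, for each $z\in(0,z_0]$. Put
$$
X_\zeta(z,b)=z^{-1/\kappa}s(z;\zeta,b),\qquad z_0/2\le z\le z_0,\quad |b|\le 5a.
$$
Then $X_0$ is an embedding into the shell $\{z_0/2\le |x|^{-\kappa}\le z_0\}$, and $X_\zeta\to X_0$ in $C^\infty$ as $\zeta\to0$. Consider the tubes $T_l=X_0(\{|b|\le la\})$. For small $\zeta$, the map $X_\zeta$ is an embedding whose image contains $T_4$. The velocities of the corresponding $V$-solutions define vector fields $v_\zeta$ on $T_4$, and $v_\zeta\to v_0$ in $C^\infty$.

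For $\zeta=R^{-\kappa}>0$ all these solutions pass through $R\xi$. By the first variation formula, $v_\zeta=\nabla F_\zeta$, where $-F_\zeta$ is, up to a constant, the length of the remaining arc to $R\xi$. We normalize $F_\zeta$ to vanish at a fixed point of $T_4$. Then $F_\zeta$ converges in $C^\infty(T_4)$ to a function $F_0$ with $\nabla F_0=v_0$. Note that $\frac12|\nabla F_\zeta|^2=V$ for $\zeta\ge0$.

\smallbreak\noindent\underline{Step 2:} the potential.
Let $\chi(z)$ be a cutoff equal to $0$ near $z_0$ and to $1$ near $z_0/2$. Let $\psi$ be a cutoff on $T_4$ equal to $1$ on $T_3$ and to $0$ near the lateral boundary. For $\zeta=R^{-\kappa}$ set
$$
G=F_0+\chi\,(F_\zeta-F_0),\qquad V_R=V+\psi\,\big(\tfrac12|\nabla G|^2-V\big)
$$
on $T_4$, and $V_R=V$ elsewhere. The difference $V_R-V$ vanishes near $\partial T_4$ and tends to $0$ in $C^\infty$. Hence $V_R$ is admissible for large $R$. If $\xi^+\ne\xi^-$, we take the two tubes disjoint and make this change in each of them.

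In $T_3$ we have $V_R=\frac12|\nabla G|^2$, so the integral curves of $\nabla G$ there are $V_R$-solutions. Since $\nabla G\to v_0$, for large $R$ every integral curve that meets $T_2$ crosses the whole shell inside $T_3$.

\smallbreak\noindent\underline{Step 3:} conclusion.
If $\Psi(x,v)=\xi$, the solution enters the shell at a point of $T_1$, with velocity $v_0=\nabla G$. Under $V_R$ it follows $\nabla G$, leaves the shell with velocity $v_\zeta$, and so reaches $R\xi$. Conversely, suppose the $V_R$-solution reaches $R\xi$. Its angular momentum $b$ there satisfies $|b|\le a$, so it left the shell at $X_\zeta(z_0/2,b)\in T_2$, with velocity $v_\zeta=\nabla G$. Following $\nabla G$ backwards, we see that it entered the shell with velocity $v_0$. Thus $\Psi(x,v)=\xi$.
\end{proof}

\begin{corollary}\label{bij}
The elements of $\Sol(\xi^-,\xi^+)$ that meet $\bar B_\rho$ are in bijection with the $g_{V_R}$-geodesics in $\R^3\setminus\Sigma$ from $R\xi^-$ to $R\xi^+$ that meet $\bar B_\rho$. Corresponding curves agree in $\bar B_\rho$. A nondegenerate solution that meets $B_\rho$ corresponds to a nondegenerate geodesic.
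\end{corollary}

\begin{proof}
Apply Proposition \ref{lens} in both time directions. Over $B_\rho$, the manifolds $\mathcal W^\pm(\xi^\pm)$ coincide with those swept out by the geodesics arriving at $R\xi^+$ and leaving $R\xi^-$. Their transversality means that the endpoints are not conjugate.
\end{proof}

\section{The fixed-endpoints problem for $\alpha=1$}\label{newton}

In this section $\alpha=1$, and $V_R$ is given by Proposition \ref{lens} with $\rho=K+1$.

\begin{theorem}\label{thfix}
There is a set $\Theta\subset\Sp^2$ of Hausdorff dimension at most one, depending only on $V$, with the following property. If $\xi^+\ne\xi^-$, or if $\xi^+=\xi^-\notin\Theta$, then $R\xi^-$ and $R\xi^+$ are joined by arbitrarily long $g_{V_R}$-geodesics in $\R^3\setminus\Sigma$.
\end{theorem}

The proof has four steps. We regularize the collisions, and then compute the homology of the path space, which settles the case $\xi^+\neq\xi^-$. Next we define $\Theta$ and estimate its size. Finally we use time reversal.

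\subsection{Global regularization}
The following is a version of the construction in \cite{BN}. The Hopf map $h(y)=(2y_1\bar y_2,|y_1|^2-|y_2|^2)$ makes $\C^2\setminus\{0\}$ a principal circle bundle over $\R^3\setminus\{0\}$. With the connection form $\omega_0=\langle iy,dy\rangle/|y|^2$, we have
$$
|h(y)|=|y|^2,\qquad h^*|dx|^2+4|y|^4\omega_0^2=4|y|^2|dy|^2.
$$
Circle bundles over $\R^3\setminus\Sigma$ are classified by $H^2(\R^3\setminus\Sigma;\mathbb Z)=\mathbb Z^N$. Hence there is one that is given by $y\mapsto c_j+h(y)$ near each $c_j$. Adding the points $\hat c_j=\{y=0\}$, we get a four-manifold $M$ with an $\Sp^1$-action and a proper quotient map $\pi:M\to\R^3$. Let $Z$ be the generator of the action and let $\iota$ be the action of $-1\in\Sp^1$.

Choose a connection form $\omega$ equal to $\omega_0$ near each $\hat c_j$. Choose a smooth $f>0$ on $\R^3\setminus\Sigma$ with $f^2=8V|x-c_j|^2$ near $c_j$. For $U\in\{V,V_R\}$ put
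$$
\hat g_U=\pi^*g_U+f^2\omega^2.
$$
Near $\hat c_j$ this equals $8|y|^2V(c_j+h(y))\,|dy|^2$, which extends analytically to $y=0$ with value $8m_j|dy|^2$. So $\hat g_U$ is a smooth invariant metric on $M$. It is complete by \eqref{virial} and the properness of $\pi$.

The quantity $\hat g_U(\dot\gamma,Z)$ is constant along a geodesic, and we call the geodesic \emph{horizontal} if it is zero. Away from the points $\hat c_j$, the map $\pi$ is a Riemannian submersion, so horizontal geodesics project to $g_U$-geodesics. A geodesic with a \emph{collision} $\gamma(t_0)=\hat c_j$ is horizontal. Since $d\iota=-\mathrm{Id}$ at $\hat c_j$, it satisfies
\begin{equation}\label{reflect}
\gamma(t_0-t)=\iota\gamma(t_0+t).
\end{equation}
In particular, a geodesic with two collision times has a periodic projection.

To find the homotopy type of $M$, enclose the centres in $N$ closed topological balls that meet only at one common boundary point. The deformation of $\R^3$ onto their union lifts to $M$. The preimage of this union consists of $N$ four-balls glued along one circle. Hence $M$ is homotopy equivalent to a wedge of $N-1$ two-spheres.

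\subsection{The path space}\label{pathspace}
Give $M$ the metric $\hat g_{V_R}$, let $O^\pm=\pi^{-1}(R\xi^\pm)$, and set
$$
\Pa=\big\{\gamma\in H^1([-1,1];M):\gamma(\pm1)\in O^\pm\big\}\big/\,\Sp^1.
$$
Fixing the initial point identifies $\Pa$ with the space of paths from a point to $O^+$. The critical points of $\E$ are the horizontal geodesics in $\Pa$. A collision-free path is determined by $\pi\gamma$ and $\omega(\dot\gamma)\in L^2$, and
\begin{equation}\label{split}
\E(\gamma)=\E(\pi\gamma)+\frac12\int f^2\omega(\dot\gamma)^2.
\end{equation}
So the collision-free critical points correspond bijectively to the $g_{V_R}$-geodesics from $R\xi^-$ to $R\xi^+$, with the same index and nullity.

A nonconstant critical point has $|\pi\gamma|<R$ on $(-1,1)$, by Lemma \ref{LJ}. Together with \eqref{reflect}, this shows that
\begin{equation}\label{midpoint}
\text{a collision can occur only at $t=0$, and only if $\xi^+=\xi^-$.}
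\end{equation}

The endpoint fibration $\Pa\to O^+$ is homotopically trivial, because $M$ is simply connected. Hence $\Pa\simeq\Omega M\times\Sp^1$, where $\Omega M$ is the based loop space. By (M4),
\begin{equation}\label{betti}
\dim H_n(\Pa)=(N-1)^n+(N-1)^{n-1}=N(N-1)^{n-1},\qquad n\ge1.
\end{equation}
By (M1) and (M2), the critical values of $\E$ are unbounded. In view of \eqref{midpoint}, this proves Theorem \ref{thfix} for $\xi^+\ne\xi^-$.

\subsection{The exceptional directions}\label{exc}
The horizontal unit vectors of $\hat g_V$ form a six-manifold $\mathcal N$. Away from the points $\hat c_j$, it is a circle bundle over the zero-energy level. Thus $\Psi$ and $\Psi_R$ define submersions on the open set of escaping vectors in $\mathcal N$, constant along the geodesic flow and along the $\Sp^1$-orbits.

Let $\mathcal U_j$ be the open set of escaping vectors in the unit sphere $\Sp^3\subset T_{\hat c_j}M=\C^2$. Their geodesics have no second collision, so $\Psi$ is analytic near $\mathcal U_j$ in the coordinates $y$. We describe tangent vectors to $\mathcal N$ by the initial data $(J(0),J'(0))$ of Jacobi fields. Linearizing the condition $\langle v,iy\rangle=0$ at $v\in\mathcal U_j$ gives
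$$
T_v\mathcal N=\big(\R v\oplus(\C v)^\perp\big)\times v^\perp,
$$
where $(v,0)$ is the direction of the flow. We call $v$ \emph{regular} if
\begin{itemize}
\item[(a)] $d\Psi_v(0,\cdot):v^\perp\to T\Sp^2$ is onto, so that its kernel is $\R iv$;
\item[(b)] $d\Psi_v(\cdot,0):(\C v)^\perp\to T\Sp^2$ is not the zero map.
\end{itemize}
Let $\Theta$ be the image under $\Psi$ of the non-regular vectors of $\mathcal U_1\cup\dots\cup\mathcal U_N$.

These two maps control the second variation. Let $\gamma:[0,1]\to M$ be the geodesic that leaves $\hat c_j$ in the direction $v$ and ends on a fibre $O$ over $\partial B_R$. Let $\Hi$ be the space of $H^1$ fields normal to $\gamma$ and tangent to $O$ at $t=1$, and let $\Hi_0=\{X\in\Hi:X(0)=0\}$. Let $Q$ be the index form on $\Hi$, including the boundary term at $O$. If $J\in\Hi$ is the variation field of a family of geodesics reaching $O$ orthogonally, then
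\begin{equation}\label{green}
Q(J,X)=-\langle J'(0),X(0)\rangle\qquad\text{for }X\in\Hi.
\end{equation}
The kernel of $Q|_{\Hi_0}$ consists of such fields with $J(0)=0$, and the kernel of $Q$ consists of those with $J'(0)=0$.

Suppose the metric is $\hat g_{V_R}$ and $\Psi(v)=\xi^+$. By Proposition \ref{lens}, the unit vectors near $v$ whose geodesics reach $O$ orthogonally form a level set of $\Psi$. Therefore, with the domains as in (a) and (b),
\begin{equation}\label{kernels}
\ker (Q|_{\Hi_0})\cong\ker d\Psi_v(0,\cdot),\qquad \ker Q\cong\ker d\Psi_v(\cdot,0).
\end{equation}
For the metric $\hat g_V$, the same formulas hold with $\Psi_R$ in place of $\Psi$.

To control (b), we show that long arcs have large index. The curvature identity below expresses the harmonicity of $V$; it is closely related to the Ricci-flatness of the Gibbons--Hawking metrics \cite{GH}.

\begin{lemma}\label{ricci}
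There is $\ell>0$ such that every $g_V$-geodesic arc of length $\ell$ in $\bar B_K\setminus\Sigma$ has positive index with fixed endpoints.
\end{lemma}

\begin{proof}
Write $2V=e^{2\phi}$, and let $q$ be the $g_V$-norm of $d\phi$. Since $\Delta V=0$, we have $\Delta\phi=-2|\nabla\phi|^2$. The formulas for a conformal change in dimension three give
$$
\mathrm{Ric}=-\mathrm{Hess}_{g_V}\phi-d\phi\otimes d\phi+2q^2g_V.
$$
Along a unit speed geodesic, it follows that $\mathrm{Ric}(\gamma',\gamma')\ge-\phi''+q^2$. Let $e_1,e_2$ be parallel orthonormal normal fields, and let $\chi$ vanish at the endpoints. The sum of the index forms of $\chi e_1$ and $\chi e_2$ is at most
\begin{equation}\label{test}
\int\big(2\chi'^2-2\phi'\chi\chi'-q^2\chi^2\big)\le\int\big(4\chi'^2-\tfrac12q^2\chi^2\big).
\end{equation}

The Euclidean unit tangent $T$ satisfies $|T'|\le q$. Suppose that $\int q\le1$ on an arc in $\bar B_K$ with initial tangent $T_0$. Then $T\cdot T_0>1/2$ on the arc. Using $u=x\cdot T_0$ as a parameter, its length is at most
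$$
2\sum_j\int_{-K}^K\Big(\frac{2m_j}{|u-c_j\cdot T_0|}\Big)^{1/2}du<\ell_0,
$$
for a constant $\ell_0$ independent of $T_0$. Hence every arc of length $\ell_0$ has $\int q>1$, and so $\int q^2\ge1/\ell_0$. Take $\ell=15\ell_0$, and let $\chi$ be $1$ on the middle third and linear on the other two. Then \eqref{test} is at most $8/(5\ell_0)-5/(2\ell_0)<0$.
\end{proof}

\begin{lemma}
The set $\Theta$ has Hausdorff dimension at most one.
\end{lemma}

\begin{proof}
We first show that (b) cannot fail on a whole component $\mathcal C$ of $\mathcal U_j$. Suppose it does. Since $\Psi$ is a submersion on $\mathcal N$, condition (a) then holds throughout $\mathcal C$. By Lemma \ref{Psi} it also holds for $\Psi_R$ for all large $R$, locally uniformly on $\mathcal C$. By \eqref{kernels}, the form $Q|_{\Hi_0}$ for $\hat g_V$ then has nullity exactly one, so its index is locally constant in $(v,R)$. The limit of this index as $R\to\infty$ is thus a finite number $\mu$, the same for all $v\in\mathcal C$.

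Variations of $\pi\gamma$ supported away from the endpoints lift horizontally to paths from $\hat c_j$ to $O$ with the same energy. By Lemma \ref{ricci}, the part of $\pi\gamma$ in $\bar B_K$ therefore has length at most $(\mu+1)\ell$. So all geodesics issuing from $\mathcal C$ reach the radius $K+1$ within a bounded length. Their limits do the same, and hence escape. Thus $\mathcal C$ is closed as well as open, and $\mathcal C=\Sp^3$. But a minimizing geodesic from $\hat c_j$ to another point $\hat c_l$ has two collisions and does not escape. This is a contradiction.

Now pass to the surface $\mathcal U_j/\Sp^1$. On a connected surface, the zero set of a nontrivial analytic function is covered by countably many smooth curves. This applies to the set where (b) fails, so its image has dimension at most one. On each component, it also applies to the set where (a) fails, unless $\Psi$ has rank at most one on the whole component. In that case $\Psi$ is either constant there or has rank one outside such a zero set, and the image of the component has dimension at most one.
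\end{proof}

\subsection{Time reversal}
Let $\xi^+=\xi^-\notin\Theta$. The formula $(\tau\gamma)(t)=\iota\gamma(-t)$ defines an involution of $\Pa$ that preserves $\E$. By \eqref{reflect} and \eqref{midpoint}, it fixes every critical point with a collision.

\begin{lemma}\label{local}
The critical points with a collision are isolated from each other. If such a point $\gamma$ is isolated among all critical points, then $\tau$ acts on $C_{2n}(\gamma)$ as multiplication by $(-1)^{n+1}$, for every $n$.
\end{lemma}

\begin{proof}
Fields tangent to $\gamma$ contribute a positive definite summand to the Hessian, so we consider only normal fields. The $(\pm1)$-eigenspace of $d\tau$ consists of the fields with $X(-t)=\pm\, d\iota\, X(t)$. Recall that $d\iota=-\mathrm{Id}$ at $\gamma(0)$. Restriction to $[0,1]$ therefore identifies the $(+1)$-eigenspace with $\Hi_0/\R Z$ and the $(-1)$-eigenspace with $\Hi$. The two are orthogonal for the Hessian, which equals $2Q$ on each.

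The direction of $\dot\gamma(0)$ is regular. By \eqref{kernels},
$$
\ker(Q|_{\Hi_0})=\R Z,\qquad \dim\ker Q\le1.
$$
So $\gamma$ is a nondegenerate critical point on the fixed manifold of $\tau$, which proves the first assertion. Let $\mu$ be the index of $Q|_{\Hi_0}$. We claim that, on $\Hi$,
\begin{equation}\label{window}
\mu+1\le\operatorname{ind}Q\le\operatorname{ind}Q+\dim\ker Q\le\mu+3.
\end{equation}

Let $L\subset\Hi_0$ be a maximal negative subspace. By \eqref{green},
$$
Q(Z,X)=-\langle i\dot\gamma(0),X(0)\rangle .
$$
Hence there is $X_1\in\Hi$ with $Q(Z,X_1)\ne0$, and we may take it $Q$-orthogonal to $L$. Since $Q(Z,Z)=0$, the form $Q$ is nondegenerate of index $\mu+1$ on $L\oplus\R Z\oplus\R X_1$. Let $\mathcal R$ be the $Q$-orthogonal complement of this space in $\Hi$. For $X\in\mathcal R$, the vector $X(0)$ is orthogonal to both $\dot\gamma(0)$ and $i\dot\gamma(0)$. So $\mathcal R\cap\Hi_0$ has codimension at most two in $\mathcal R$. Moreover $Q$ is positive definite on $\mathcal R\cap\Hi_0$, because this space is $Q$-orthogonal to $L$ and does not contain $Z$. This proves \eqref{window}.

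Suppose now that $\gamma$ is isolated. The kernel of the Hessian has dimension at most one, and $\tau$ acts on it by $-1$. If the kernel is a line, the function $\varphi$ of (M3) is even with an isolated critical point at $0$, so it has a strict minimum or maximum there. In all cases $C_*(\gamma)$ is equivariantly isomorphic to $H_*(F,F\setminus\{0\})$. Here $F$ is the negative space of the Hessian, with the kernel added in the case of a maximum.

The $(+1)$-eigenspace of $F$ has dimension $\mu$. By \eqref{window}, its $(-1)$-eigenspace has dimension $d\in\{\mu+1,\mu+2,\mu+3\}$. If $C_{2n}(\gamma)\ne0$, then $\mu+d=2n$, which forces $d=\mu+2=n+1$. So $\tau$ acts by $(-1)^d=(-1)^{n+1}$.
\end{proof}

\begin{lemma}\label{global}
For each $n\ge1$, the number $(-1)^n$ is an eigenvalue of $\tau$ on $H_{2n}(\Pa)$.
\end{lemma}

\begin{proof}
The closed paths form a fibre $\Omega M\subset\Pa$. Its homology injects into $H_*(\Pa)$, and $\tau$ acts on it by reversing loops. Let $w\in H_1(\Omega M)$ be one of the generators in (M4); it exists because $N\ge2$. The class $w^l\ne0$ is represented by an $l$-torus of concatenated loops. Reversal changes the sign of each factor and reverses the order of the $l$ torus coordinates. Hence $\tau_*w^l=(-1)^{l+l(l-1)/2}w^l$. For $l=2n$ the sign is $(-1)^n$.
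\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thfix}]
Suppose that all collision-free critical points lie below a regular value $e$. By Lemma \ref{local} and the Palais--Smale condition, the critical points above $e$ are isolated, and there are finitely many below any given level. Taking an eigenspace of an involution preserves exact sequences of rational vector spaces. By Lemma \ref{local}, (M2) and the exact sequences of triples of sublevels, $(-1)^n$ is therefore not an eigenvalue of $\tau$ on $H_{2n}(\Pa,\Pa^e)$. For large $n$, however, $H_{2n}(\Pa)$ injects into this group by (M1). This contradicts Lemma \ref{global}.
\end{proof}

\section{The fixed-endpoints problem for $\alpha>1$}\label{strong}

Let $\alpha\in(1,2)$ and let $k$ be as in Theorem \ref{thB}, so that $2\le k<1/\kappa$. We now make the Jacobi metric complete by strengthening the singularities. Consider smooth positive functions $W$ on $(0,\infty)$ such that
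\begin{equation}\label{radial}
-2\le rW'(r)/W(r)\le-\alpha.
\end{equation}
Fix one of them, $W_0$, equal to $r^{-\alpha}$ for $r\ge1$ and to a multiple of $r^{-2}$ near $0$. Given $\rho$, $R$ and a small $\delta>0$, define $U$ from $V_R$ by replacing $|x-c_j|^{-\alpha}$ with $\delta^{-\alpha}W_0(|x-c_j|/\delta)$ in $B_\delta(c_j)$, for each $j$. Then $U$ is admissible and $g_U$ is complete on $\R^3\setminus\Sigma$.

Let $\Gamma$ be the manifold of $H^1$ paths in $\R^3\setminus\Sigma$ from $R\xi^-$ to $R\xi^+$, with the energy $\E$ of $g_U$. By (M4), $H_*(\Gamma)$ is identified with the free algebra on classes $u_1,\dots,u_N$ of degree one, where $u_j$ corresponds to a small sphere around $c_j$. A large sphere corresponds to $u_0=u_1+\dots+u_N$.

Let $|\theta|$ denote the distance from $0$ in the torus $\T^k$. We call a critical point $\gamma$ \emph{looping} if there are a smooth map $H:\T^k\to\Gamma$ and $c>0$ such that
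\begin{equation}\label{cycle}
H(0)=\gamma,\qquad \E(H(\theta))\le\E(\gamma)-c|\theta|^2,
\end{equation}
and $H_*[\T^k]$ is a multiple of $u_j^k$ for some $j\in\{0,\dots,N\}$.

\begin{proposition}\label{classify}
Let $\delta$ be small and $\rho$ large. For all sufficiently large $R$, there is a regular value $e_0$ of $\E$ such that:
\begin{itemize}
\item[(i)] no path in $\Gamma^{e_0}$ meets $\bar B_K$;
\item[(ii)] every critical point above $e_0$ that meets some $\bar B_\delta(c_j)$, or misses $\bar B_\rho$, is looping.
\end{itemize}
\end{proposition}

\begin{proof}
We distinguish three regimes, as in \cite[Section 5]{BDT}.

\smallbreak\noindent\underline{Claim 1:} for small $\delta$, independently of $\rho$ and $R$, a critical point that meets $\bar B_\delta(c_j)$ is looping.

Otherwise take counterexamples $\gamma_\nu$, for potentials $U_\nu$ with $\delta_\nu\to0$. Let $r_\nu=\min|\gamma_\nu-c_j|$. We may assume that $\lambda_\nu=r_\nu/\delta_\nu\to\lambda\in[0,1]$. Since $W_0(\lambda_\nu)\ge1$,
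$$
\frac{\alpha\delta_\nu^\alpha}{m_jW_0(\lambda_\nu)}\,U_\nu(c_j+r_\nu x)=\frac{W_0(\lambda_\nu|x|)}{W_0(\lambda_\nu)}+O(\delta_\nu^\alpha)
$$
in $C^2_{\rm loc}(\R^3\setminus\{0\})$. The limit is $W_0(\lambda|x|)/W_0(\lambda)$ if $\lambda>0$ and $|x|^{-2}$ if $\lambda=0$. Both satisfy \eqref{radial}. For large $\nu$, Lemma \ref{torus} gives a family of variations of a subarc of $\gamma_\nu$, contained in a small punctured ball around $c_j$. Keeping the rest of $\gamma_\nu$ fixed, we obtain a map $H$ that satisfies \eqref{cycle}. Its class comes from the loop space of the punctured ball, so it is a multiple of $u_j^k$. This is a contradiction.

\smallbreak\noindent\underline{Claim 2:} there is $\Lambda>K$, independent of $\delta$, $\rho$ and $R$, such that a critical point with $\Lambda\le\min|\gamma|\le R/\Lambda$ is looping.

Otherwise take counterexamples with $r_\nu=\min|\gamma_\nu|\to\infty$ and $R_\nu/r_\nu\to\infty$. By \eqref{adm}, $r_\nu^\alpha U_\nu(r_\nu x)\to V_\infty(x)$ in $C^2_{\rm loc}(\R^3\setminus\{0\})$. Lemma \ref{torus} applies again. This time the variations take place in $\{K<|x|<R_\nu\}$, so their class is a multiple of $u_0^k$, a contradiction.

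\smallbreak\noindent\underline{Claim 3:} for large $R$, there is a regular value $e_0$ that satisfies (i) and lies above all critical points with $\min|\gamma|\ge R/\Lambda$.

Let $\sigma(r)=\kappa^{-1}\sqrt{2m/\alpha}\,r^\kappa$. By \eqref{adm}, $\sqrt{2U}=\sigma'(r)(1+O(r^{-2}))$ for $r\ge K$. Hence every path in $\Gamma$ that meets $\bar B_K$ has length at least $2\sigma(R)-O(1)$.

Now consider a nonconstant critical point with minimal radius $r_0\ge R/\Lambda$, parametrized as a $U$-solution. Along it $\ddot I=2\kappa U(1+o(1))$ as $R\to\infty$. Its length is thus $\kappa^{-1}+o(1)$ times the total increase of $\dot I$. At both endpoints we have $\dot I^2=2UR^2-|A|^2$, and \eqref{Abound} gives $|A|=(1+o(1))\kappa\sigma(r_0)$. So the length is at most
$$
2\sigma(R)\big(\sqrt{1-\Lambda^{-2\kappa}}+o(1)\big).
$$
The energy of a path is at least one quarter of its squared length, with equality for geodesics. The claim follows.

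\smallbreak
For $\rho\ge\Lambda$, the three claims prove the proposition.
\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{thA}}
We use the setting of Section \ref{newton}, with $R$ fixed. By Lemma \ref{LJ}, the geodesics from $R\xi^-$ to $R\xi^+$ that miss $\bar B_K$ have bounded length. So Theorem \ref{thfix} gives infinitely many that meet $\bar B_K$, and Corollary \ref{bij} yields (i) and (ii).

For (iii), let $\xi^+\ne\xi^-$ be as in Corollary \ref{sard}. There is a regular value $e$ above which every critical point in $\Pa$ has a projection meeting $\bar B_K$. These points are nondegenerate by Corollary \ref{bij} and \eqref{split}.

By (M4), $H_n(\Pa)$ is spanned by cycles whose paths are concatenations of at most $n+1$ paths, taken from finitely many fixed compact families. These cycles lie in $\Pa^{C_1n^2}$ for some constant $C_1$. For large $n$ we have $H_n(\Pa^e)=0$. By (M2) and \eqref{betti}, there are then at least $N(N-1)^{n-1}$ critical points with energy in $(e,C_1n^2]$. They have length $O(n)$. The time that the corresponding solution spends in $\bar B_K$ is at most this length divided by $2\inf_{\bar B_K}V$. \qed

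\subsection{Proof of Theorem \ref{thB}}
We may assume that $\Sol(\xi^-,\xi^+)$ is finite. Choose $\delta$ and $\rho$ in Proposition \ref{classify} so that all its elements meet $B_\rho$ and miss every $\bar B_\delta(c_j)$. Then fix $R$ and $e_0$.

Call a critical point above $e_0$ \emph{genuine} if it meets $\bar B_\rho$ and misses every $\bar B_\delta(c_j)$. By Corollary \ref{bij}, distinct genuine points give distinct elements of $\Sol(\xi^-,\xi^+)$. So they are finite in number and meet the open ball $B_\rho$. Any critical point close to a genuine one is then genuine, and hence genuine points are isolated. All other critical points above $e_0$ are looping.

Put $P_n=\Q u_0^n$ for $n<k$, and $P_k=\operatorname{span}(u_0^k,\dots,u_N^k)$. We claim that
\begin{equation}\label{count}
\sum_{\gamma\text{ genuine}}\dim C_n(\gamma)\ge N^n-\dim P_n,\qquad 1\le n\le k.
\end{equation}
Take a regular value $e_1>e_0$ such that $H_n(\Gamma^{e_1})\to H_n(\Gamma)$ is onto for $n\le k$. Pass to the manifold of broken geodesics of energy less than $e_1+1$. The retraction in (M1) preserves \eqref{cycle} and the class of $H$.

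The non-genuine critical points with energy in $[e_0,e_1]$ form a compact set. By a $C^2$-small change of $\E$, supported near this set, we replace them with finitely many nondegenerate critical points. These are still looping. Indeed, let $\gamma'$ be a new critical point near an old one $\gamma$. Compose $H$ with a diffeomorphism, $C^2$-close to the identity, that sends $\gamma$ to $\gamma'$. The resulting function on $\T^k$ is $C^2$-close to $\E\circ H$ and is critical at $0$, so it satisfies \eqref{cycle} with a smaller $c$. By compactness, finitely many maps $H$ suffice for this argument, so the required smallness is uniform.

By \eqref{cycle}, a nondegenerate looping point has index at least $k$. If the index is $k$, then $dH(0)$ maps onto a maximal negative subspace. The absolute cycle $H_*[\T^k]$ then maps to a generator of the corresponding summand in (M2), and its class in $H_k(\Gamma)$ lies in $P_k$.

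Now follow the image of the $n$-th homology of the sublevels in $H_n(\Gamma)/P_n$. At the level $e_0$ it is zero, by Proposition \ref{classify}(i). By the previous paragraph and (M2), across a critical level its dimension grows by at most the sum of $\dim C_n(\gamma)$ over the genuine points on that level. At the level $e_1$ it is the whole quotient. This proves \eqref{count}.

The right-hand side of \eqref{count} is $N^n-1>0$ for $n<k$, and at least $N^k-N-1>0$ for $n=k$. So for each $n=1,\dots,k$ some genuine point has $C_n\neq0$. A geodesic with fixed endpoints in a three-manifold has nullity at most two. By (M3), these $k$ points are therefore distinct.

Finally, let $\xi^+$ be as in Corollary \ref{sard}. Then the genuine points are nondegenerate, and each has critical groups of total dimension one. Summing \eqref{count} over $n$ gives at least $N^2+\dots+N^k-k$ of them. \qed

\section{Appendix: radial potentials}

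We prove the lemma used in Section \ref{strong}. The construction by successive rotations is due to Bott and Samelson \cite{BS2}.

\begin{lemma}\label{torus}
Let $W$ satisfy \eqref{radial}, and let $k<1/\kappa$ be a positive integer. Let $U_\nu$ be smooth potentials converging to $W(|x|)$ in $C^2$ on compact subsets of $\R^3\setminus\{0\}$. Let $x_\nu$ be maximal $U_\nu$-solutions with $|x_\nu(0)|=1$ and $x_\nu(0)\cdot\dot x_\nu(0)=0$.

Then, for large $\nu$, the curve $x_\nu$ contains a geodesic arc $\gamma_\nu$ through $x_\nu(0)$ with the following property. There is a smooth family $H_\nu(\theta)$, $\theta\in\T^k$, of $H^1$ paths with the same endpoints as $\gamma_\nu$ that satisfies \eqref{cycle} for $\gamma_\nu$ and the energy $\E_\nu$ of $g_{U_\nu}$. All these paths lie in a compact subset of $\R^3\setminus\{0\}$ independent of $\nu$.
\end{lemma}

\begin{proof}
After rotations, we may assume that the initial position and direction do not depend on $\nu$. Consider the $W$-solution with these data. It is planar. Let $\phi$ be its polar angle, with $\phi=0$ initially, and let $\vartheta$ be the angle from $x$ to $\dot x$. The direction $\phi+\vartheta$ of the velocity turns at the rate $-rW'\dot\phi/(2W)$. Hence
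$$
\frac{d\log r}{d\phi}=\cot\vartheta,\qquad \frac{d\vartheta}{d\phi}=-1-\frac{rW'}{2W}\in[-\kappa,0].
$$
Thus $|\vartheta-\pi/2|\le\kappa|\phi|$, and the solution exists for $|\phi|<\pi/(2\kappa)$. Since $k\pi<\pi/\kappa$, it contains a compact geodesic arc $\gamma$, passing through the initial point, that crosses a line through the origin transversally at interior times $t_0<\dots<t_k$.

Define $H_0(\theta)$ by rotating $\gamma|_{[t_{l-1},t_l]}$ about this line through the angle $\theta_l$, for $l=1,\dots,k$. All these paths have the same $g_W$-energy $\E$. Set $\theta_0=\theta_{k+1}=0$. The jump of the velocity of $H_0(\theta)$ at $t_l$ has norm equal to a positive constant times $|e^{i\theta_{l+1}}-e^{i\theta_l}|$. By the first variation formula, the $H^1_0$-gradient satisfies $\|\nabla\E(H_0(\theta))\|\ge c|\theta|$ for some $c>0$, and it vanishes at $\theta=0$. Hence
$$
H(\theta)=H_0(\theta)-\varepsilon\nabla\E(H_0(\theta))
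$$
satisfies \eqref{cycle} for small $\varepsilon>0$.

By continuous dependence, $x_\nu$ contains geodesic arcs $\gamma_\nu$ that converge to $\gamma$ in $C^1$. Put $H_\nu=H+\gamma_\nu-\gamma$. Then $\E_\nu\circ H_\nu\to\E\circ H$ in $C^2(\T^k)$, and $0$ is a critical point of each of these functions. The limit has a unique maximum at $0$, and this maximum is nondegenerate. The same is therefore true for large $\nu$, which is the assertion.
\end{proof}

\end{document}
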